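\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Hc{\mathcal{H}}
\newcommand\HO{\mathcal{H}_{\mathcal O}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}
\newcommand\di{\partial}
\newcommand\dibar{\overline\partial}
\newcommand\wt{\widetilde}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[A short proof of the Oka principle in Zygmund classes]
{A short proof of the Oka principle for holomorphic fibre bundles
of H\"older--Zygmund classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

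\begin{abstract}
Forstneri\v c proved the basic and the 1-parametric Oka principle for
sections of holomorphic fibre bundles of little Zygmund class $\lambda^r$,
$r>0$, with Oka fibre over compact strongly pseudoconvex domains with
$\Cc^2$ boundary in Stein manifolds. We give a short proof. It extends a
single dominating spray, which has the homotopy parameter among its complex
variables, across finitely many convex bumps. The same proof applies to the
big Zygmund class $\Lambda^r$ with no loss of exponent, a case which had
been left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Continuous maps from a Stein manifold to an {\em Oka manifold} can be
deformed to holomorphic maps, with approximation on holomorphically convex
compact sets and interpolation on closed subvarieties. Sections of
holomorphic fibre bundles with Oka fibre have the same property; see
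\cite{Gromov,F09} and \cite[Chap.\ 5]{Book}. This note concerns sections
which are also required to be regular up to the boundary of the base.

For a compact domain $K$ and $r>0$, let $\Lambda^r(K)$ be the (big) Zygmund
space and $\lambda^r(K)$ the little Zygmund space, the closure of the smooth
functions in $\Lambda^r(K)$. For noninteger $r$ these are the big and the
little H\"older spaces. Throughout, $\Hc$ stands for either $\lambda^r$ or
$\Lambda^r$. An object is of class $\HO$ if it is of class $\Hc$ and
holomorphic over the interior; precise definitions are in
Sect.\ \ref{sec:prelim}.

\begin{theorem}\label{th:main}
Let $X$ be a Stein manifold, $\Omega\Subset X$ a strongly pseudoconvex
domain with $\Cc^2$ boundary, $r>0$, and $\Hc\in\{\lambda^r,\Lambda^r\}$.
Let $h:Z\to\overline\Omega$ be a fibre bundle of class $\HO$ whose fibre $Y$
is an Oka manifold.
\begin{enumerate}
\item[\rm (i)] Each homotopy class of continuous sections of $h$ contains a
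section of class $\HO$.
\item[\rm (ii)] Let $\{f_t\}_{t\in[0,1]}$ be a continuous path of continuous
sections, with $f_0$ and $f_1$ of class $\HO$. Then it is homotopic, with
fixed endpoints, to a path of sections of class $\HO$ which is continuous in
the local $\Lambda^r$ norms.
\end{enumerate}
\end{theorem}

The case $\Hc=\lambda^r$ is the main theorem of Forstneri\v c
\cite[Theorem 1.1]{F26}. For bundles of class $\Lambda^r$ he obtained
sections of class $\lambda^s$ for every $s<r$, and he left open whether the
exponent can be kept \cite[Theorem 1.2 and Remark 1.3]{F26}. The case
$\Hc=\Lambda^r$ shows that it can. Bundles of this class occur in Teleman's
extension theorem \cite{Teleman}. The analogue of Theorem \ref{th:main} for
the classes $\Cc^k$ is due to Drinovec Drnov\v sek and Forstneri\v c
\cite[Theorem 1.7]{DF08}. We use no result of \cite{DF08} or \cite{F26}, and
we do not treat the version for general compact parameter spaces in
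\cite[Theorem 6.1]{F26}.

As in those two papers, we pass from an interior domain to $\overline\Omega$
by attaching convex bumps, a scheme which goes back to \cite{Gromov,HL98},
and we glue sprays by the method of \cite{DF07,F07}. The proof in \cite{F26}
constructs a new dominating spray before each bump, by a second bump
induction. This rests on Cartan's matrix lemma, Theorem A and a
complementation theorem for vector bundles of class $\lambda^r_{\mathcal O}$,
and these rest in turn on an approximation theorem and on the Oka principle
of \cite{DF08}. Part (ii) also needs parametric versions of these results
and a stability theorem for vector bundles. Three changes make all of this
unnecessary.
\begin{enumerate}
\item {\em The spray is never rebuilt.} We make the approximating spray
dominating over the bump by adding variables. They enter the gluing only as
parameters, so their number does not affect the estimates. The glued spray
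is then dominating everywhere. The linear theory that remains is one scalar
$\dibar$-equation and Cramer's rule (Lemma \ref{lem:inverse}).
\item {\em The homotopy parameter is a spray variable.} Parts (i) and (ii)
are thus proved together, from the nonparametric Oka principle on open Stein
manifolds. The path we obtain extends holomorphically to a neighbourhood of
$[0,1]$ in $\C$, which gives its continuity.
\item {\em The gluing needs smallness only in a H\"older norm of low order}
(Lemma \ref{lem:splitting}). We never approximate in the $\Lambda^r$ norm,
and so the big class is no harder than the little one.
\end{enumerate}

Several of these devices have precedents. Real parameters are made complex
in \cite{F09}. Bumps on which a given section stays in one chart are used in
\cite[Proposition 4.1]{DF08}. A bump induction which starts from a given
dominating spray appears, in another setting, in \cite[Sect.\ 3]{KM}.
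Building a right inverse from a B\'ezout identity for minors is familiar
from Fuhrmann's matrix corona theorem \cite{Fuhrmann}, and the weighted norm
in Lemma \ref{lem:splitting} is a standard way of using a tame estimate.

\section{Preliminaries}\label{sec:prelim}

We fix a number $s$ with $0<s<\min\{r,1\}$ and put $n=\dim Y$. Vectors carry
the maximum norm. All strongly pseudoconvex and strongly convex domains have
$\Cc^2$ boundary.

\subsection{Zygmund spaces}
For $\sigma>0$, the space $\Lambda^\sigma(\R^m)$ consists of the bounded
continuous functions whose differences of a fixed order $k>\sigma$ with step
$\xi$ are uniformly $O(|\xi|^\sigma)$. On a compact Lipschitz domain $K$ in a
manifold, $\Lambda^\sigma(K)$ is defined by restriction in finitely many
charts. We denote its norm by $\|\cdot\|_\sigma$. For $\sigma<1$ we take the
usual H\"older norm, which dominates the sup norm.

We need the following standard facts. The space $\Hc(K)$ is a Banach algebra
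which is closed under conjugation, and its nowhere vanishing elements are
invertible. Membership in $\Hc(K)$ is a local condition. For $\sigma>r$
there is a continuous inclusion $\Lambda^\sigma(K)\subset\lambda^r(K)$.
Finally,
\begin{equation}\label{eq:tame}
  \|uv\|_r\le \mathrm{const}\,\bigl(\|u\|_s\|v\|_r+\|u\|_r\|v\|_s\bigr).
\end{equation}
For products and compositions on $\R^m$, see \cite[Sect.\ 2.8]{BCD}. The
statements pass to $K$ by Rychkov's extension operator \cite{Rychkov}, which
is bounded on all $\Lambda^\sigma$ at once, and to $\lambda^r$ by taking
limits.

\subsection{Regular maps and fibre bundles}
Let $K$ be a compact domain with $\Cc^2$ boundary in a complex manifold.

\begin{definition}\label{def:regular}
A continuous map $\phi(x,y)$ from a relatively open subset of $K\times\C^m$
to $\C^l$ is {\em regular}, or {\em of class $\HO$}, if it is holomorphic
where $x\in\mathring K$ and every point of its domain has a neighbourhood
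$K'\times V$, with $K'$ a compact Lipschitz domain, such that
$y\mapsto\phi(\cdot,y)$ is a bounded map $V\to\Hc(K')^l$.
\end{definition}

The map $y\mapsto\phi(\cdot,y)$ is then holomorphic, because it is bounded
and becomes holomorphic after each point evaluation
\cite[Theorem 3.1]{AN}. In particular, regular maps $K\times V\to\C^l$ are
the same as holomorphic maps $V\to\HO(K)^l$, and $\di_y\phi$ is regular
whenever $\phi$ is.

\begin{lemma}\label{lem:calculus}
If $\phi$ and $\psi$ are regular, then so is $\phi(x,\psi(x,y))$. If
$\di_y\phi$ is invertible at a point, then the local inverse of $\phi$ in
the variable $y$ is regular.
\end{lemma}

\begin{proof}
Holomorphy over $\mathring K$ is clear. Let $\omega_\eta$ be the
Bochner--Martinelli form with pole at $\eta$. Locally, for suitable small
balls $\mathbb B$,
\[
  \phi(x,\psi(x,y))=\int_{\zeta\in b\mathbb B}\phi(x,\zeta)\,\omega_{\psi(x,y)},
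  \qquad
  \phi(x,\cdot)^{-1}(\eta)=\int_{\zeta\in b\mathbb B}\zeta\;\phi(x,\cdot)^*\omega_\eta .
\]
The second identity is the Bochner--Martinelli formula for
$\phi(x,\cdot)^{-1}$ on the domain $\phi(x,\mathbb B)$. The integrands are
rational functions of $\zeta,\eta,\phi,\di_\zeta\phi,\psi$ and their
conjugates, with nowhere vanishing denominators. So they depend continuously
on $(\zeta,y)$, respectively $(\zeta,\eta)$, as elements of $\Hc(K')$, and
the integrals are locally bounded maps to $\Hc(K')$.
\end{proof}

Hence $\C^m$ and $\C^l$ may be replaced by complex manifolds in Definition
\ref{def:regular}. A fibre bundle $h:Z\to\overline\Omega$ with fibre $Y$ is
{\em of class $\HO$} if its transition maps $\phi_{i,j}(x,y)$ are regular and
$\phi_{i,j}(x,\cdot)\in\mathrm{Aut}(Y)$. This is the notion used in
\cite[Subsect.\ 2.4]{F26}. By the lemma, regularity of a section, or of a
holomorphic family of sections, does not depend on the trivialisation.

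\subsection{The $\dibar$-equation}

\begin{theorem}\label{th:dibar}
On a compact strongly pseudoconvex domain $K$ in a Stein manifold there is a
linear operator $T$ such that, for every $\sigma>0$ and every
$\dibar$-closed $(0,1)$-form $\omega$ of class $\Lambda^\sigma(K)$, we have
$\dibar T\omega=\omega$ and
$\|T\omega\|_{\sigma+1/2}\le \mathrm{const}(\sigma)\|\omega\|_\sigma$.
\end{theorem}

\begin{proof}
In $\C^m$, $m\ge2$, this is due to Shi and Yao
\cite[Theorem 1.2 and Sect.\ 7]{SY}; see also \cite[Theorem 1.1]{Yao}. The
general case follows by the usual reduction (compare
\cite[Subsect.\ 2.5]{F26}). Embed the manifold in $\C^m$ and let $\pi$ be a
holomorphic retraction onto it from a tubular neighbourhood, with fibres open
in affine subspaces \cite[Theorem 3.3.3]{Book}. Let $\rho$ be a strongly
plurisubharmonic defining function of $K$. The function
$\rho(\pi(z))+k\sum_j|z_j-\pi_j(z)|^2$ is strongly plurisubharmonic for
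$k>0$. For large $k$ it defines a compact strongly pseudoconvex domain
$\wt K\supset K$ with $\pi(\wt K)=K$. If $\wt T$ is the operator on $\wt K$,
put $T\omega=(\wt T\pi^*\omega)|_K$. This solves the equation, since locally
$\omega=\dibar\varphi$ with $\varphi$ continuous, and then
$\wt T\pi^*\omega-\varphi\circ\pi$ is holomorphic.
\end{proof}

Thus $T$ is bounded in both norms $\|\cdot\|_s$ and $\|\cdot\|_r$, and it
takes forms of class $\Hc$ to functions of class $\Hc$.

\subsection{Three classical tools}
Let $E$ be a holomorphic fibre bundle over a Stein manifold $M$.

\smallskip\noindent
{\bf (O)} {\em The Oka principle} \cite[Theorem 5.4.4]{Book}. Suppose that
the fibre of $E$ is Oka. Let $g$ be a continuous section which is holomorphic
near a compact $\mathcal O(M)$-convex set $L$ and whose restriction to a
closed complex submanifold $M'$ is holomorphic. Then $g$ is homotopic to a
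holomorphic section, through sections which agree with $g$ on $M'$, are
holomorphic near $L$, and are as close to $g$ on $L$ as we wish.

\smallskip\noindent
{\bf (S)} {\em Local sprays} \cite[Lemma 5.3]{FP}. Let $g$ be a holomorphic
section of $E$ and let $M_0\Subset M$ be open. There are a ball
$0\in U\subset\C^k$ and a holomorphic map $\tilde g:M_0\times U\to E$ with
$\tilde g(\cdot,0)=g$, such that $\tilde g(p,\cdot)$ is a submersion into
$E_p$ for every $p\in M_0$. (One composes the flows of vertical vector fields
on a Stein neighbourhood of $g(M)$.)

\smallskip
Let $A$, $B$, $C=A\cap B$ and $D=A\cup B$ be compact strongly pseudoconvex
domains in $X$. We call $B$ a {\em convex bump} on $A$ if
$\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$ and both $B$
and $C$ are strongly convex in some holomorphic coordinates near $B$.

\smallskip\noindent
{\bf (B)} {\em Bumps} (\cite[Lemma 12.3]{HL88}, \cite[Lemma 5.10.3]{Book}).
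Let $\rho$ be a strongly plurisubharmonic $\Cc^2$ defining function of
$\Omega$ with no critical values in $[c_0,0]$, where $c_0<0$. Given an open
cover of $\overline\Omega$, there are domains
$\{\rho\le c_0\}=A_0\subset A_1\subset\dots\subset A_m=\overline\Omega$ with
$A_{j+1}=A_j\cup B_j$, where $B_j$ is a convex bump on $A_j$ contained in a
member of the cover.

\section{Approximation of sprays on convex domains}\label{sec:approx}

We identify $t\in\C$ with $(t,0,\dots,0)\in\C^N$. Thus $I=[0,1]$ is a segment
in every $\C^N$. Let $W_\delta\subset\C^N$ be the open convex set of points
at distance less than $\delta$ from $I$.

\begin{definition}
A {\em spray} over $K\subset\overline\Omega$ is a regular map
$F:K\times W\to Z$ with $h(F(x,w))=x$, where $W$ is a neighbourhood of $I$ in
some $\C^N$. It is {\em dominating} if $\di_wF$ maps onto the tangent space
of the fibre at every point of $K\times I$. The path $t\mapsto F(\cdot,t)$,
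$t\in I$, is the {\em core} of $F$.
\end{definition}

Where $Z$ is trivialised, we regard sprays as maps to $Y$. In this section,
$C\subset B$ are compact strongly convex domains in $\C^d$ with
$0\in\mathring C$, and $F:C\times W\to Y$ is a dominating spray. We first
show that $F$ has a regular right inverse in the fibre variable.

\begin{lemma}\label{lem:inverse}
After shrinking $W$ around $I$, there is a regular map $S(x,w,y)\in\C^N$,
defined on a neighbourhood of the graph of $F$ in $C\times W\times Y$, such
that
\begin{equation}\label{eq:S}
  F\bigl(x,w+S(x,w,y)\bigr)=y,\qquad S\bigl(x,w,F(x,w)\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We shrink $W$ around $I$ whenever necessary. The vector bundle $E=F^*TY$ has
regular transition matrices, and $L=\di_wF:\C^N\to E$ is regular. For
$J\subset\{1,\dots,N\}$ with $|J|=n$, let $L_J$ be the restriction of $L$ to
the coordinate subspace $\C^J$. The minors $m_J=\det L_J$ are regular
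sections of $\det E$ with no common zero on $C\times I$.

We first trivialise $\det E$. Since $C\times I$ is contractible, $\det E$ has
a continuous section without zeros over it. This section can be written as
$\sum_J\chi_Jm_J$ with continuous functions $\chi_J$. By the
Stone--Weierstrass theorem we may take the $\chi_J$ to be polynomials in
$x,\bar x,w_1$. Then $\mu=\sum_J\chi_Jm_J$ has no zeros on $C\times W$. The
forms
\[
  \omega_w=\dibar_x\mu/\mu=\sum_J (m_J/\mu)\,\dibar_x\chi_J
\]
on $C$ are $\dibar$-closed, are of class $\Hc$, and depend holomorphically on
$w$ in the norm of $\Hc(C)$. Hence $\exp(-T\omega_w)\,\mu$ is a regular
section of $\det E$ without zeros. We use it to regard the $m_J$ as regular
functions.

By dilation in $x$ and the Oka--Weil theorem, each $m_J$ is a uniform limit
of holomorphic polynomials on $C\times I$. This compact set is convex, so
every character of the uniform closure of the polynomials on it is a point
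evaluation. Therefore the $m_J$ generate the unit ideal of that algebra, and
there are polynomials $g_J$ for which $g=\sum_Jg_Jm_J$ has no zeros on
$C\times W$. The adjugate $L_J^\#:E\to\C^J\subset\C^N$ of $L_J$ is regular
and satisfies $LL_J^\#=m_J\Id$. So
\[
  R=g^{-1}\sum_Jg_JL_J^\#:E\to\C^N
\]
is regular and $LR=\Id$.

The map $\xi\mapsto F(x,w+R(x,w)\xi)$, for $\xi\in T_{F(x,w)}Y$ near $0$, has
the identity as its derivative at $0$. It is thus biholomorphic on a ball
whose radius, in a Hermitian metric on $Y$, does not depend on
$(x,w)\in C\times W$. Its inverse $\xi(x,w,y)$ is regular by Lemma
\ref{lem:calculus}. Put $S(x,w,y)=R(x,w)\,\xi(x,w,y)$.
\end{proof}

Let $Q$ be either $\varnothing$ or $\{0,1\}$, and put $\ell_0(w)=1-w_1$,
$\ell_1(w)=w_1$. The next lemma is the only place where the Oka property is
used near the boundary.

\begin{lemma}\label{lem:approx}
Suppose that for each $q\in Q$ the map $F(\cdot,q)$ extends to a regular map
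$f_q:B\to Y$ with image in a coordinate chart. Let $S$ be as in Lemma
\ref{lem:inverse}. For every sufficiently small $\delta>0$ and every
$\epsilon>0$ there are a ball $0\in U\subset\C^k$ and a regular map
$G:B\times W_{2\delta}\times U\to Y$, $G=G(x,w,z)$, such that:
\begin{enumerate}
\item[\rm (a)] $G(\cdot,q,0)=f_q$ on $B$ for $q\in Q$;
\item[\rm (b)] $\di_zG$ is surjective everywhere;
\item[\rm (c)] $c(x,w,z)=S(x,w,G(x,w,z))$ is defined on
$C\times W_{2\delta}\times U$, and
\[
  \sup_{w,z}\|c(\cdot,w,z)\|_s\le\epsilon,\qquad
  \sup_{w,z}\|c(\cdot,w,z)\|_r<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_q=\psi_q\circ u_q$, where $\psi_q$ is the inverse of the chart and
$u_q\in\HO(B)^n$. Put $P_\delta=W_\delta\times\{v\in\C^n:|v|<\delta\}$. For
small $\delta$, the maps $\psi_q(u_q(x)+v)$ are defined for $x\in B$ and
$|v|<3\delta$, and
\[
  \Phi(x,w,v)=F\Bigl(x,\ w+\sum_{q\in Q}\ell_q(w)\,
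  S\bigl(x,q,\psi_q(u_q(x)+v)\bigr)\Bigr)
\]
is a regular map on $C\times P_{3\delta}$. By \eqref{eq:S},
\begin{equation}\label{eq:Phi}
  \Phi(x,w,0)=F(x,w),\qquad \Phi(x,q,v)=\psi_q(u_q(x)+v)\quad(q\in Q).
\end{equation}
The second formula extends $\Phi$ continuously to the union $\Sigma$ of
$C\times P_{3\delta}$ and the slices $\{w=q\}$, $q\in Q$, of
$B\times P_{3\delta}$. These slices are disjoint, closed and convex, and each
meets $C\times P_{3\delta}$ in a nonempty convex set. So $\Sigma$ is an
absolute retract, and $\Phi$ extends continuously to $B\times P_{3\delta}$.

{\em Approximation.} For $0<\tau<1$ consider the map
$\Phi_\tau(x,w,v)=\Phi(\tau x,w,v)$ on the convex domain
$M=\tau^{-1}\mathring B\times P_{3\delta}$. It is continuous on $M$,
holomorphic near the compact convex set $C\times\overline P_{2\delta}$, and
holomorphic on the submanifold $\{w\in Q\}$. Embed $Y$ smoothly in a
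Euclidean space in order to measure distances. By (O) and the Cauchy
estimates there is a holomorphic map $\Psi_\tau:M\to Y$ which equals
$\Phi_\tau$ on $\{w\in Q\}$ and is within $1-\tau$ of $\Phi_\tau$ in
$\Cc^1(C\times\overline P_{2\delta})$.

{\em Correction of the endpoints.} For $x\in B$ and $w$ near
$\overline W_{2\delta}$, put
\[
  v_\tau(x,w)=\sum_{q\in Q}\ell_q(w)\bigl(u_q(x)-u_q(\tau x)\bigr),\qquad
  G_\tau(x,w)=\Psi_\tau\bigl(x,w,v_\tau(x,w)\bigr).
\]
The map $v_\tau$ is regular and tends to $0$ uniformly as $\tau\to1$. Hence
$G_\tau$ is defined and regular for $\tau$ near $1$. By \eqref{eq:Phi},
\[
  G_\tau(x,q)=\psi_q\bigl(u_q(\tau x)+v_\tau(x,q)\bigr)=f_q(x)
  \qquad(x\in B,\ q\in Q),
\]
and $G_\tau\to F$ uniformly on $C\times\overline W_{2\delta}$. So
$c_\tau(x,w)=S(x,w,G_\tau(x,w))$ is defined on this set for $\tau$ near $1$,
and it tends to $0$ uniformly by \eqref{eq:S}.

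Choose $\sigma$ with $s<\sigma<\min\{r,1\}$. On compact sets, a regular map is
$\sigma$-H\"older in $x$ and Lipschitz in the other variables. The maps
$\Phi_\tau$ and $\Psi_\tau$ on $C\times\overline P_{2\delta}$, and the maps
$v_\tau$, have this property with constants independent of $\tau$. Therefore
$\|c_\tau(\cdot,w)\|_\sigma$ is bounded independently of $\tau$ and $w$. The
elementary inequality
$\|u\|_s\le\mathrm{const}\,\|u\|_\infty^{1-s/\sigma}\|u\|_\sigma^{s/\sigma}$
now lets us fix $\tau$ such that $\|c_\tau(\cdot,w)\|_s\le\epsilon/2$ for all
$w\in\overline W_{2\delta}$.

{\em Domination.} Apply (S) to $\Psi_\tau$ on a neighbourhood $M_0\Subset M$
of $B\times\overline P_{2\delta}$. This gives a holomorphic map
$\wt\Psi(x,w,v,z)$ which is submersive in $z$ and equals $\Psi_\tau$ at
$z=0$. The map
\[
  G(x,w,z)=\wt\Psi\bigl(x,w,v_\tau(x,w),z\bigr)
\]
satisfies (a) and (b). The map $(w,z)\mapsto c(\cdot,w,z)\in\HO(C)^N$ is
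holomorphic near the compact set $\overline W_{2\delta}\times\{0\}$, and
$c=c_\tau$ at $z=0$. So (c) holds if the ball $U$ is small enough.
\end{proof}

\section{A gluing lemma for sprays}\label{sec:gluing}

Let $B$ be a convex bump on $A$, and put $C=A\cap B$, $D=A\cup B$. The
following is a form of the splitting lemma of \cite[Theorem 3.2]{DF07} and
\cite[Lemma 3.2]{F07} in which only the weak norm has to be small.

\begin{lemma}\label{lem:splitting}
Given $N$ and $\delta>0$, there is $\epsilon>0$ with the following property.
Let $P$ be a domain in any complex Euclidean space, let
$\Delta=\{\zeta\in\C^N:|\zeta|<\delta\}$, and let
$c:C\times P\times\Delta\to\C^N$ be a regular map with
\[
  \sup_{p,\zeta}\|c(\cdot,p,\zeta)\|_s\le\epsilon,\qquad
  \sup_{p,\zeta}\|c(\cdot,p,\zeta)\|_r<\infty .
\]
Then there are regular maps $a:A\times P\to\C^N$ and $b:B\times P\to\C^N$
with $|a|,|b|\le\delta/2$ and
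\begin{equation}\label{eq:split}
  a(x,p)=b(x,p)+c\bigl(x,p,b(x,p)\bigr),\qquad x\in C,\ p\in P .
\end{equation}
If $c(\cdot,p,0)=0$ for some $p$, then $a(\cdot,p)=0$ and $b(\cdot,p)=0$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ which is $0$ near $\overline{A\setminus B}$ and
$1$ near $\overline{B\setminus A}$. Let $T$ be the operator of Theorem
\ref{th:dibar} on $D$. For $\kappa\in\HO(C)^N$, extend the products below by
zero and put
\[
  \Ac\kappa=\chi\kappa-T(\kappa\,\dibar\chi)\in\HO(A)^N,\qquad
  \Bc\kappa=(\chi-1)\kappa-T(\kappa\,\dibar\chi)\in\HO(B)^N .
\]
Then $\Ac\kappa-\Bc\kappa=\kappa$ on $C$, and both operators are bounded in
$\|\cdot\|_s$ and in $\|\cdot\|_r$. For $0<\eta\le1$ consider the complete
norm
\[
  \|u\|=\|u\|_s+\eta\|u\|_r .
\]
By these bounds and \eqref{eq:tame}, there is a constant $\gamma\ge1$,
{\em independent of $\eta$}, such that $\|uv\|\le\gamma\|u\|\|v\|$ on $C$ and
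such that $\|\Ac\kappa\|$, $\|\Bc\kappa\|$ and $\|(\Bc\kappa)|_C\|$ are at
most $\gamma\|\kappa\|$. Put $r_0=\delta/(2\gamma^2)$ and
$\epsilon=2^{-N-3}r_0$.

Given $c$, choose $\eta$ so small that $\|c(\cdot,p,\zeta)\|\le2\epsilon$ for
all $p$ and $\zeta$. By the Cauchy estimates,
$c(\cdot,p,\zeta)=\sum_\nu c_\nu(p)\zeta^\nu$ with
$\|c_\nu(p)\|\le2\epsilon\delta^{-|\nu|}$. For $\|\kappa\|<r_0$ put
\[
  H_p(\kappa)=c(\cdot,p,\Bc\kappa)=\sum_\nu c_\nu(p)(\Bc\kappa)^\nu\in\HO(C)^N .
\]
The term with index $\nu$ has norm at most
$2\epsilon(\gamma^2r_0/\delta)^{|\nu|}=2\epsilon\,2^{-|\nu|}$. So $H$ is
holomorphic in $(p,\kappa)$, and $\|H_p(\kappa)\|\le2^{N+1}\epsilon=r_0/4$.
By the Cauchy estimates again, $H_p$ is a contraction of the ball
$\|\kappa\|\le r_0/2$ with constant $1/2$. Its fixed point $\kappa(p)$ is the
uniform limit of the iterates $H_p^j(0)$. Hence it is holomorphic in $p$, and
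it vanishes when $H_p(0)=c(\cdot,p,0)=0$. The maps $a=\Ac\kappa(p)$ and
$b=\Bc\kappa(p)$ satisfy \eqref{eq:split}, and
$|a|,|b|\le\gamma r_0/4\le\delta/2$.
\end{proof}

We can now carry a dominating spray across a bump.

\begin{proposition}\label{prop:step}
Suppose that $D\subset\overline\Omega$ and that $Z$ is trivial over a relative
neighbourhood of $B$. For $q\in Q$ let $f_q$ be a regular section over $D$
which, in this trivialisation, maps $B$ into a coordinate chart of $Y$. Let
$F$ be a dominating spray over $A$ with $F(\cdot,q)=f_q|_A$ for $q\in Q$.
Then there is a dominating spray $F'$ over $D$ with $F'(\cdot,q)=f_q$ for
$q\in Q$, whose core is homotopic over $A$ to the core of $F$ by a homotopy
fixed for $t\in Q$.
\end{proposition}

\begin{proof}
Work in the convex coordinates near $B$, with the origin in $\mathring C$.
Apply Lemma \ref{lem:inverse} to $F$ over $C$ to get $S$. Choose $\delta>0$
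so small that Lemma \ref{lem:approx} applies and $\di_wF$ is surjective on
$A\times W_{2\delta}$. Let $\epsilon$ be given by Lemma \ref{lem:splitting}.
Only then choose $U$, $G$ and $c$ by Lemma \ref{lem:approx}. This order is
permitted because $\epsilon$ does not depend on the domain $P$.

Apply Lemma \ref{lem:splitting} with $p=(w,z)\in P=W_\delta\times U$ to the
map $c(x,w+\zeta,z)$. We obtain $a(x,w,z)$ and $b(x,w,z)$ such that, for
$x\in C$,
\[
  F(x,w+a)=F\bigl(x,w+b+c(x,w+b,z)\bigr)=G(x,w+b,z).
\]
The second equality is \eqref{eq:S}. Hence
\[
  F'(x,w,z)=\begin{cases}F(x,w+a(x,w,z)),&x\in A,\\
  G(x,w+b(x,w,z),z),&x\in B\end{cases}
\]
is well defined on $D\times W_\delta\times U$. It is regular, because $D$
coincides with $A$ or with $B$ near each of its points.

Since $|a|,|b|\le\delta/2$ for $w\in W_\delta$, the derivatives $\di_wa$ and
$\di_wb$ have norm at most $1/2$ for $w\in I$. So at such points the maps
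$w\mapsto w+a$ and $(w,z)\mapsto(w+b,z)$ have invertible differentials. As
$\di_wF$ and $\di_zG$ are surjective, $F'$ is dominating over $A$ and over
$B$.

For $q\in Q$, Lemma \ref{lem:approx} (a) and \eqref{eq:S} give
$c(x,q,0)=S(x,q,F(x,q))=0$. Thus $a$ and $b$ vanish at $(w,z)=(q,0)$, and
$F'(\cdot,q,0)=f_q$ on $D$. The required homotopy over $A$ is
\begin{equation}\label{eq:homotopy}
  F\bigl(x,t+\theta\,a(x,t,0)\bigr),\qquad t,\theta\in[0,1]. \qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

For part (ii) put $Q=\{0,1\}$. For part (i) put $Q=\varnothing$ and let $f_t$
be the constant path at the given section. In both cases it suffices to find
a spray over $\overline\Omega$ whose core is homotopic to $\{f_t\}$ by a
homotopy fixed for $t\in Q$. Indeed, a core consists of sections of class
$\HO$, and it is holomorphic in $t$, hence continuous, in the local
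$\Lambda^r$ norms.

Cover $\overline\Omega$ by relatively open sets over which $Z$ is trivial and
each $f_q$, $q\in Q$, has values in a coordinate chart of $Y$. Choose
$A_0\subset\dots\subset A_m=\overline\Omega$ by (B) for this cover.

Pull $Z|_\Omega$ back to the Stein manifold $\Omega\times\C$. Using a
retraction $\C\to[0,1]$, extend $(x,t)\mapsto f_t(x)$ to a continuous section
of the pullback. It is holomorphic on $\Omega\times Q$, so (O) deforms it to
a holomorphic section while keeping it fixed there. Apply (S) to this section
on a neighbourhood of $A_0\times I$. The result is a dominating spray $F_0$
over $A_0$ whose core is homotopic to $\{f_t|_{A_0}\}$, with the sections for
$t\in Q$ fixed.

Applying Proposition \ref{prop:step} $m$ times, we get a spray $F_m$ over
$\overline\Omega$ with $F_m(\cdot,q)=f_q$ for $q\in Q$. Over $A_0$ there is a
homotopy from $\{f_t\}$ to the core of $F_m$, fixed for $t\in Q$. Denote its
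parameter by $\theta\in[0,1]$, and let $J$ be the set of
$(t,\theta)\in[0,1]^2$ with $\theta\in\{0,1\}$ or $t\in Q$. This homotopy and
the two paths define a continuous section of the pullback of $Z$ over
\[
  \bigl(A_0\times[0,1]^2\bigr)\cup\bigl(\overline\Omega\times J\bigr).
\]
Since $\rho$ has no critical values in $[c_0,0]$, the set
$\overline\Omega\setminus\mathring A_0$ is a collar $bA_0\times[0,1]$. The
relative homotopy lifting property, with the collar coordinate as time,
extends the section to $\overline\Omega\times[0,1]^2$. This is the required
homotopy. \qed

\begin{remark}
The approximation statement which accompanies \cite[Theorem 1.1]{F26} also
follows, for both classes. Suppose that the section in (i) is holomorphic
near a compact $\mathcal O(\Omega)$-convex set $K$. Choose $A_0$ with
$K\subset\mathring A_0$, and apply (O) with $L=K\times I$ in the first step.
The homotopies \eqref{eq:homotopy} are holomorphic on $\mathring A_0$, and
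they are as small as we wish since $|a|\le\delta/2$. So all sections in the
resulting homotopy are holomorphic near $K$ and close to the given section on
$K$.
\end{remark}

\end{document}
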